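\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\m}{\mathbf{m}}
\newcommand{\Is}{I^{\mathrm{s}}}
\newcommand{\deltwo}{\Delta^0_2}
\newcommand{\emptystr}{\langle\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\restr}[2]{#1\mathord{\upharpoonright}_{#2}}

\title{On the Mutual Information of Reals and Its Simplified Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Levin extended algorithmic mutual information from strings to reals by means of a sum over all pairs of strings. Keeping only the diagonal of this sum gives \emph{simplified mutual information}, and it has been open whether the two notions are equivalent. We show that they are not, even if we ask only whether they are finite.There is a perfect set of reals any two of which have finite simplified mutual information and infinite mutual information, and there is a pair of $\deltwo$ reals with the same property. We then give conditions under which the two notions agree up to an additive constant. They agree when the two reals are equal, so they define the same reals with finite self-information, and they agree whenever one of the reals is Martin-L\"of random.
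\end{abstract}

\section{Introduction}

The prefix-free Kolmogorov complexity $K(\sigma)$ measures the information in a finite binary string $\sigma$. The \emph{mutual information} of two strings,
$$I(\sigma:\tau)=K(\sigma)+K(\tau)-K(\sigma,\tau),$$
is what we save by describing them together. Most reals have no finite description, so this formula does not carry over to them. A real $A$ does act on strings as an oracle, however, and $K(\sigma)-K^A(\sigma)$ measures how much $A$ knows about $\sigma$. Levin \cite{levin74} built a notion of mutual information for reals out of these differences. It obeys his conservation laws for deterministic and random processing (see \cite{vereshchagin}), and it underlies the independence postulate of \cite{levin13}. Before giving the definition we fix some notation.

We write $2^{<\omega}$ for the set of finite binary strings, $2^\omega$ for the set of reals, $\emptystr$ for the empty string, $\preceq$ for the initial segment relation, and $\restr{A}{n}$ for the first $n$ bits of $A$. The symbols $\leq^+$ and $=^+$ mean that a relation holds up to an additive constant, and $\leq^\times$ that an inequality holds up to a multiplicative constant. Logarithms are to base $2$. We write $\avg_X f$ for the average of a function $f$ over a finite set $X$. For background see \cite{dh}.

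It is convenient to work with the \emph{masses} $\m(\sigma)=2^{-K(\sigma)}$ and $\m^A(\sigma)=2^{-K^A(\sigma)}$, each of which has sum at most $1$. Their stage $s$ approximations $\m_s$ and $\m^A_s$ are rational and nondecreasing in $s$. They vanish for $s=0$ and on strings longer than $s$, and $\m^A_s$ depends only on $\restr{A}{s}$. A nonnegative function on strings is \emph{approximable from below} if it is the supremum of a uniformly recursive sequence of rational-valued functions. We use the Kraft-Chaitin Theorem in the following form, which relativizes: if $g$ is approximable from below and $\sum_\sigma g(\sigma)<\infty$, then $g\leq^\times\m$. In particular,
\begin{equation}\label{marginal}
\sum_\tau\m(\sigma,\tau)\leq^\times\m(\sigma)\qquad\text{and}\qquad\sum_\sigma\m(\sigma,\tau)\leq^\times\m(\tau).
\end{equation}
We also use symmetry of information \cite{gacs}:
\begin{equation}\label{soi}
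K(\sigma,\tau)=^+K(\tau)+K(\sigma\mid\tau,K(\tau)),\qquad K(\tau,K(\tau))=^+K(\tau).
\end{equation}

\begin{definition}
Let $A$ and $B$ be reals.
\begin{itemize}
\item The \emph{mutual information} of $A$ and $B$ is
$$I(A:B)=\log\sum_{\sigma,\tau}2^{K(\sigma)-K^A(\sigma)+K(\tau)-K^B(\tau)-K(\sigma,\tau)}.$$
\item The \emph{simplified mutual information} of $A$ and $B$ is
$$\Is(A:B)=\log\sum_{\sigma}2^{K(\sigma)-K^A(\sigma)-K^B(\sigma)}.$$
\end{itemize}
\end{definition}

The first sum is large when $A$ knows about some string and $B$ knows about a related one. The second requires them to know about the same string, and up to a constant factor it is the diagonal of the first. Hirschfeldt and Weber \cite{hw} discuss both notions and leave open whether they are equivalent; see also \cite{herbert13}. As far as we know, the question has not been answered since.

One might expect equivalence, on the grounds that $A$ can pass from $\sigma$ to any related $\tau$ by guessing a short description of $\tau$ from $\sigma$. For a real compared with itself the notions are indeed equivalent, for an even simpler reason.

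\begin{prop}\label{self}
For all reals $A$ and $B$,
$$\Is(A:B)\leq^+I(A:B)\leq^+\tfrac12\big(\Is(A:A)+\Is(B:B)\big).$$
In particular $I(A:A)=^+\Is(A:A)$.
\end{prop}

\begin{proof}
Let $f=\m^A/\m$ and $g=\m^B/\m$. Then
$$2^{I(A:B)}=\sum_{\sigma,\tau}f(\sigma)g(\tau)\m(\sigma,\tau)\qquad\text{and}\qquad 2^{\Is(A:B)}=\sum_\sigma f(\sigma)g(\sigma)\m(\sigma).$$
The first inequality follows from $K(\sigma,\sigma)=^+K(\sigma)$. For the second, the Cauchy--Schwarz inequality and (\ref{marginal}) give
$$\sum_{\sigma,\tau}f(\sigma)g(\tau)\m(\sigma,\tau)\leq^\times\Big(\sum_\sigma f(\sigma)^2\m(\sigma)\Big)^{1/2}\Big(\sum_\tau g(\tau)^2\m(\tau)\Big)^{1/2}.\qedhere$$
\end{proof}

Earlier recursion-theoretic work has concentrated on this diagonal case. A real has \emph{finite self-information} if $I(A:A)<\infty$. Every $K$-trivial real does, since by Nies \cite{nies} it is low for $K$. Levin asked whether there are any others. Hirschfeldt and Weber \cite{hw} built an r.e.\ one, and Herbert \cite{herbert13} built a perfect set of them. These reals are low for $K$ up to a slowly growing function, a property that Herbert went on to study for its own sake in \cite{herbert16}. By Proposition~\ref{self} the class is the same under either definition, and no two of its members can tell the definitions apart.

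For two arbitrary reals the guessing argument has a gap. According to (\ref{soi}), to pass from one string to a related one we need its complexity as well as the string itself, and G\'acs \cite{gacs} showed that $K(K(\tau)\mid\tau)$ is unbounded. This alone does not separate the two notions. The simplified sum has a term for every string, and all of these terms must be kept small at once. We show that they can be.

Our method adapts the reservoir argument of Herbert \cite[Section~4]{herbert16}. There an oracle-free machine has to match descriptions that appear relative to the paths of a tree, while the tree is repeatedly cut back. At each cut one keeps the branch that carries the most mass, so that what the opponent has spent is not returned to him. We apply this to a shrinking probability distribution on oracles, and we match only those descriptions that two independent oracles have in common. We also borrow a device from the proof of G\'acs's theorem by Bauwens and Shen \cite{bs}, which is to raise the mass of a string many times, so that the last raise cannot be recognized. The additional ingredient is a way to shrink the distribution without concentrating old descriptions on common strings.

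In Section 2 we separate the two notions on a perfect set of reals, and in Section 3 we find a $\deltwo$ pair that separates them. In Section 4 we show that they agree whenever one of the reals is Martin-L\"of random. Section 5 lists some questions.

\section{Separation}

We will need to pass from a finite set to a much smaller subset without raising the averages of many given functions. For a single function, a random sample usually does not overshoot the average. If the function is spread out, the sample average is close to the true one, and if it is concentrated on very few points, the sample misses them. The intermediate case occurs for only a few sample sizes, so we choose the size at random too.

\begin{lemma}\label{sample}
Let $\eps<1$ be a power of $2$, and let $r=\eps^{-4}$ and $J=\eps^{-2}$. Let $X$ be a finite set whose size is a power of $2$ and is at least $r^{J+1}$. Choose $j$ uniformly from $\{1,\dots,J\}$, and then choose $Y$ uniformly from the subsets of $X$ of size $|X|/r^j$. For every $f:X\to[0,\infty)$:
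\begin{enumerate}
\item[(a)] the probability that $\avg_Yf>(1+2\eps)\avg_Xf$ is at most $3\eps$;
\item[(b)] if $f\leq1$, then the expected value of $|\avg_Yf-\avg_Xf|$ is at most $\eps^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_j=|X|/r^j$. For fixed $j$ and any function $g$, the random variable $\avg_Yg$ has mean $\avg_Xg$ and variance at most $(\avg_Xg^2)/N_j$. Since $N_j\geq\eps^{-4}$, this gives (b).

For (a) we may assume that $\avg_Xf=1$. Split $f$ into a low, a middle and a high part, according to whether its value lies in $[0,\eps^3N_j]$, $(\eps^3N_j,N_j/\eps]$ or $(N_j/\eps,\infty)$.

The sample average of the low part has mean at most $1$ and variance at most $\eps^3$, so it exceeds $1+\eps$ with probability at most $\eps$. The high part is nonzero on at most an $\eps/N_j$ fraction of $X$, so $Y$ meets its support with probability at most $\eps$.

Since $N_j/\eps=\eps^3N_{j-1}$, the middle intervals for different $j$ are disjoint. The averages over $X$ of the $J$ middle parts therefore add up to at most $1$. Over the choice of both $j$ and $Y$, the sample average of the middle part thus has mean at most $1/J=\eps^2$, and it exceeds $\eps$ with probability at most $\eps$. Outside these three events, $\avg_Yf\leq1+2\eps$.
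\end{proof}

\begin{thm}\label{sep}
There is a perfect set of reals such that any two distinct members $A$ and $B$ satisfy $\Is(A:B)<\infty$ and $I(A:B)=\infty$.
\end{thm}

\begin{proof}
We build a probability measure $\nu$ such that two reals drawn independently from $\nu$ almost surely have these properties. Each real will carry a sequence of blocks, the $k$th of which is drawn from a finite pool of strings. The pools of level $k$ are all thinned at the same stages, and after each thinning we give mass to the pairs of survivors. Two blocks from the final pools then share information about the stage of the last thinning, which has to be paid for in each block separately but only once in the pair. This will make $I$ infinite.

To keep $\Is$ finite we must match, without an oracle, whatever is described relative to both reals. Think of the relativized universal machine as an opponent who has mass $1$ to spend on each oracle. Thinning can help him in two ways. It may discard the oracles on which he has spent, giving him a fresh budget. It may also concentrate his old descriptions, so that the two reals come to favour the same strings. We prevent the first by keeping track of reservoirs of spent mass, and the second by Lemma~\ref{sample}.

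For $k\geq1$ let $\ell_k=2^{40k}$. Every real can be written uniquely as
$$A=Z(0)\,x_1\,Z(1)\,x_2\,Z(2)\,x_3\cdots$$
with $Z\in2^\omega$ and $|x_k|=\ell_k$. We call $Z$ the \emph{address} of $A$ and $x_k$ its $k$th \emph{block}. For every nonempty string $\beta$ we maintain a nonempty set $X_\beta$ of strings of length $\ell_{|\beta|}$, called a \emph{pool of level} $|\beta|$. The pools determine the following measures.
\begin{itemize}
\item To draw a real from $\nu$, choose $Z$ uniformly, and then choose each $x_k$ uniformly and independently from $X_{\restr{Z}{k}}$.
\item For a nonempty string $\alpha$, to draw a real from $\nu_\alpha$, choose $Z$ uniformly among the extensions of $\alpha$. Choose $x_k$ as before for $k\geq|\alpha|$, and let $x_k$ consist of zeros for $k<|\alpha|$.
\end{itemize}
Thus $\nu_\alpha$ depends only on the pools $X_\beta$ with $\beta\succeq\alpha$. Let $\bar\alpha$ be $\alpha$ with its last bit flipped. No pool affects both $\nu_\alpha$ and $\nu_{\bar\alpha}$.

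Each pool will change only finitely often. With the measures given by the final pools, put
$$Q_\alpha(z)=\int\m^A(z)\,d\nu_\alpha(A).$$
Our requirements, which refer to the final pools, are
\begin{flalign*}
P_k:\ &\text{For all $\beta,\gamma$ of length $k$, we have $\textstyle\sum_{x\in X_\beta}\m(x)\leq2^{1-6k}$, and}&\\
&\m(x,y)\geq c\cdot2^{-9k}/(|X_\beta|\,|X_\gamma|)\text{ for all $x\in X_\beta$ and $y\in X_\gamma$}&
\end{flalign*}
for all $k\geq1$, where $c>0$ does not depend on $k$, and
\begin{flalign*}
N_\alpha:\ &\text{There is a $c_\alpha$ such that $\min\{Q_{\alpha0}(z),Q_{\alpha1}(z)\}\leq c_\alpha\m(z)$ for all $z$}&
\end{flalign*}
for all $\alpha\in2^{<\omega}$.

At any moment during stage $s$, the current pools determine current measures $\nu_\alpha$. Using these, we define
$$q_\alpha(z)=\int\m^A_s(z)\,d\nu_\alpha(A),\qquad w_\alpha(t)=\int\sum_z\m^A_t(z)\,d\nu_\alpha(A)\quad(t\leq s).$$
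These are rational numbers that we can compute, since the integrands depend only on $\restr{A}{s}$. We call $w_\alpha(s)=\sum_zq_\alpha(z)$ the \emph{reservoir} of $\alpha$. It is the average amount that the opponent has spent on an oracle drawn from $\nu_\alpha$, and it never exceeds $1$.

Suppose that during stage $s$ we consider replacing $X_\beta$ by a nonempty subset $Y$. Write $q^Y_\alpha$ and $w^Y_\alpha$ for the values that would result. For nonempty $\alpha\preceq\beta$ let
\begin{align*}
D_\alpha(Y)&=\max_{t\leq s}\big(w_\alpha(t)-w^Y_\alpha(t)\big),\\
E_\alpha(Y)&=\sum_z\max\Big\{0,\ \min\{q^Y_\alpha(z),q_{\bar\alpha}(z)\}-\min\{q_\alpha(z),q_{\bar\alpha}(z)\}\Big\}.
\end{align*}
Both are nonnegative (for $D_\alpha$, take $t=0$). The first bounds the mass spilled from the reservoir, and the second is the common mass that is created. The \emph{loss} of $Y$ is
$$L(Y)=\sum_{x\in Y}\m_s(x)+\sum_{\emptystr\neq\alpha\preceq\beta}\big(D_\alpha(Y)+E_\alpha(Y)\big).$$

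Let $\eps_k=2^{-12k}$, $r_k=\eps_k^{-4}$ and $J_k=\eps_k^{-2}$. The Thinning Subroutine for a pool $X_\beta$ of level $k$ is
\begin{enumerate}
\item Search the sets $Y\subseteq X_\beta$ of size $|X_\beta|/r_k^j$, for $1\leq j\leq J_k$, for one with $L(Y)\leq2^{-9k}$.
\item Replace $X_\beta$ by the first such $Y$.
\end{enumerate}

Let $u_s=\sum_z\m_s(z)$, so that $u_s$ is nondecreasing and $u_s<1$. The requirement $P_k$ \emph{requires attention} at stage $s$ if $s=k$, or if $s>k$ and $\lfloor2^{6k}u_s\rfloor>\lfloor2^{6k}u_{s-1}\rfloor$. This happens at most $2^{6k}$ times. The strategy for $P_k$ is
\begin{enumerate}
\item Run the Thinning Subroutine for each of the $2^k$ pools of level $k$, one after another.
\item For all $\beta,\gamma$ of length $k$, all $x\in X_\beta$ and all $y\in X_\gamma$, add $2^{-9k}/(|X_\beta|\,|X_\gamma|)$ to a quantity $p(x,y)$.
\end{enumerate}

The requirements $N_\alpha$ take no action of their own, since they are protected by the bound on the loss. The construction is as follows.

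\medskip
\textbf{Stage 0}: Let each $X_\beta$ consist of all strings of length $\ell_{|\beta|}$, and let $p=0$.

\medskip
\textbf{Stage $s>0$}:
\begin{enumerate}
\item Advance the clock, so that the $q_\alpha$ are now computed from $\m^A_s$ in place of $\m^A_{s-1}$.
\item For $k=1,\dots,s$ in order, run the strategy for $P_k$ if it requires attention.
\end{enumerate}

We first check that the construction never gets stuck.

\begin{lemma}\label{succeeds}
Every search in the Thinning Subroutine succeeds. The losses of all the thinnings in the construction add up to at most $1/3$.
\end{lemma}

\begin{proof}
A pool of level $k$ is thinned at most $2^{6k}$ times. Each thinning divides its size by a power of $2$ that is at most $r_k^{J_k}$, and $\log r_k^{J_k}=48k\cdot2^{24k}$. Since $48k\cdot2^{30k}+48k\leq\ell_k$, the size before each thinning is at least $r_k^{J_k+1}$. So we may choose $Y\subseteq X_\beta$ at random as in Lemma~\ref{sample}, with $\eps=\eps_k$. We bound the expected loss.

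The first term of $L(Y)$ has expected value at most $1/r_k\leq\eps$. Now fix a nonempty $\alpha\preceq\beta$. A real drawn from $\nu_\alpha$ takes at most one block from $X_\beta$. Hence $q^Y_\alpha(z)$ is the average over $x\in Y$ of $q^{\{x\}}_\alpha(z)$, and $q_\alpha(z)$ is the average of the same function over $X_\beta$. The same holds for $w^Y_\alpha(t)$ and $w_\alpha(t)$, and there the function being averaged is at most $1$.

If $q^Y_\alpha(z)\leq(1+2\eps)q_\alpha(z)$, then the term for $z$ in $E_\alpha(Y)$ is at most $2\eps q_\alpha(z)$. Otherwise it is at most $q_{\bar\alpha}(z)$, which does not depend on $Y$. By Lemma~\ref{sample}(a), the expected value of $E_\alpha(Y)$ is at most
$$\sum_z\big(2\eps\,q_\alpha(z)+3\eps\,q_{\bar\alpha}(z)\big)\leq5\eps.$$

For each positive integer $i$ with $i\eps\leq w_\alpha(s)$, let $t_i$ be the least $t$ with $w_\alpha(t)\geq i\eps$. Let $d=\sum_i|w^Y_\alpha(t_i)-w_\alpha(t_i)|$. There are at most $1/\eps$ terms, so by Lemma~\ref{sample}(b) the expected value of $d$ is at most $\eps$. Given $t\leq s$, let $i=\lfloor w_\alpha(t)/\eps\rfloor$. If $i=0$ then $w_\alpha(t)-w^Y_\alpha(t)<\eps$. If $i>0$ then $t_i\leq t$, and so
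$$w^Y_\alpha(t)\geq w^Y_\alpha(t_i)\geq i\eps-d>w_\alpha(t)-\eps-d.$$
Thus $D_\alpha(Y)\leq\eps+d$, and its expected value is at most $2\eps$.

There are $k$ strings $\alpha$ to consider, so the expected loss is at most $(1+7k)\eps_k\leq2^{3k}\eps_k=2^{-9k}$. Some $Y$ therefore meets the bound. The total loss is at most $\sum_{k\geq1}2^k\cdot2^{6k}\cdot2^{-9k}=1/3$.
\end{proof}

\begin{lemma}\label{positive}
Every $P_k$ is satisfied.
\end{lemma}

\begin{proof}
The function $p$ is approximable from below, and its total mass is at most $\sum_{k\geq1}2^{6k}\cdot4^k\cdot2^{-9k}=1$. So there is a $c>0$ with $\m(x,y)\geq c\,p(x,y)$ for all $x$ and $y$.

Let $s$ be the last stage at which $P_k$ requires attention. The pools of level $k$ are final once they have been thinned at this stage, so step 2 of the strategy gives the lower bound on $\m(x,y)$. The bound on the loss gives $\sum_{x\in X_\beta}\m_s(x)\leq2^{-9k}$. Since $\lfloor2^{6k}u_t\rfloor$ is constant for $t\geq s$, the total mass added to $\m$ after stage $s$ is at most $2^{-6k}$. Hence $\sum_{x\in X_\beta}\m(x)\leq2^{1-6k}$.
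\end{proof}

We come now to the use of the reservoirs.

\begin{lemma}\label{negative}
Every $N_\alpha$ is satisfied.
\end{lemma}

\begin{proof}
Let $g(z)$ be the supremum of the values taken by $\min\{q_{\alpha0}(z),q_{\alpha1}(z)\}$ during the construction. Then $g$ is approximable from below. The minimum starts at $0$, so $g(z)$ is at most the sum of all its increases. These occur either at a thinning or when the clock advances.

A thinning changes at most one of $q_{\alpha0}$ and $q_{\alpha1}$. The increase it causes, summed over $z$, is at most the term $E_{\alpha0}$ or $E_{\alpha1}$ of its loss. So thinnings contribute at most $1/3$ to $\sum_zg(z)$.

When the clock advances, neither $q_{\alpha0}(z)$ nor $q_{\alpha1}(z)$ decreases, and their minimum grows by at most the sum of their increases. Summed over $z$, this is the amount added to the reservoirs of $\alpha0$ and $\alpha1$. Each reservoir starts empty and never holds more than $1$. It loses mass only at thinnings, and by Lemma~\ref{succeeds} it loses at most $1/3$ altogether. So the clock adds at most $4/3$ to each reservoir over the whole construction.

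Thus $\sum_zg(z)\leq1/3+8/3=3$, and there is a $c_\alpha$ with $g\leq c_\alpha\m$.

It remains to compare $g$ with the final measures. Fix $t$, and take a stage $s\geq t$ by the end of which the pools of levels at most $t$ are final. The value of $\m^A_t(z)$ depends only on $\restr{A}{t}$, whose distribution is determined by those pools. So for $i=0,1$, the integral of $\m^A_t(z)$ with respect to the final $\nu_{\alpha i}$ is at most the value of $q_{\alpha i}(z)$ at the end of stage $s$. The smaller of these two integrals is therefore at most $g(z)$. Letting $t\to\infty$ gives $\min\{Q_{\alpha0}(z),Q_{\alpha1}(z)\}\leq g(z)$.
\end{proof}

From now on all pools and measures are the final ones. Write
$$S(A,B)=2^{\Is(A:B)}=\sum_z\frac{\m^A(z)\,\m^B(z)}{\m(z)}.$$

\begin{lemma}\label{finite}
For $(\nu\times\nu)$-almost every pair $(A,B)$ we have $\Is(A:B)<\infty$.
\end{lemma}

\begin{proof}
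For every $\alpha$, the requirement $N_\alpha$ gives
\begin{equation}\label{term}
\frac{Q_{\alpha0}(z)\,Q_{\alpha1}(z)}{\m(z)}\leq c_\alpha\big(Q_{\alpha0}(z)+Q_{\alpha1}(z)\big).
\end{equation}
The sum over $z$ of the left side is the integral of $S$ with respect to $\nu_{\alpha0}\times\nu_{\alpha1}$. The sum of the right side is at most $2c_\alpha$. So $S$ is finite almost everywhere for this measure.

Two reals drawn independently from $\nu$ almost surely have different addresses. By symmetry it is enough to condition on the event that these addresses extend $\alpha0$ and $\alpha1$ respectively, for some fixed $\alpha$. Overwriting the first $|\alpha|$ blocks of both reals with zeros then gives a pair with distribution $\nu_{\alpha0}\times\nu_{\alpha1}$. Changing finitely many bits of an oracle changes the relativized complexity by at most a constant, so it does not affect the finiteness of $S$.
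\end{proof}

For a real with address $Z$, call its $k$th block $x_k$ \emph{heavy} if
$$\m(x_k)>2^{1-5k}/|X_{\restr{Z}{k}}|.$$
By $P_k$, a block drawn uniformly from a pool of level $k$ is heavy with probability at most $2^{-k}$. Call a real \emph{typical} if each of its blocks $x_k$ lies in $X_{\restr{Z}{k}}$ and only finitely many are heavy. By the Borel--Cantelli Lemma, $\nu$-almost every real is typical.

\begin{lemma}\label{infinite}
If $A$ and $B$ are typical, with blocks $x_k$ and $y_k$, then $I(x_k:y_k)\geq k-O(1)$ and $I(A:B)=\infty$.
\end{lemma}

\begin{proof}
For all large $k$, neither $x_k$ nor $y_k$ is heavy. Apply $P_k$. The sizes of the two pools cancel, leaving
$$2^{I(x_k:y_k)}=\frac{\m(x_k,y_k)}{\m(x_k)\,\m(y_k)}\geq\frac{c\cdot2^{-9k}}{2^{2-10k}}=\frac c4\cdot2^k.$$
An oracle can read off its own $k$th block given $k$, so $K^A(x_k)$ and $K^B(y_k)$ are at most $2\log k+O(1)$. The term for $(x_k,y_k)$ in the definition of $I(A:B)$ is
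$$2^{I(x_k:y_k)-K^A(x_k)-K^B(y_k)}\geq2^{k-4\log k-O(1)},$$
and this tends to infinity.
\end{proof}

The pairs with $\Is(A:B)<\infty$ and $I(A:B)=\infty$ thus form a Borel set of full $(\nu\times\nu)$-measure. The measure $\nu$ has no atoms, because the address is uniformly distributed.

Mycielski's theorem \cite{mycielski} states that for any conull subset of $[0,1]^2$ there is a nonempty perfect set all of whose pairs of distinct points lie in that subset. It holds equally for $\nu$, since every atomless Borel probability measure on $2^\omega$ is Borel isomorphic to Lebesgue measure and every uncountable Borel set has a perfect subset. This proves Theorem~\ref{sep}.
\end{proof}

The blocks themselves show that the simplified formula also departs from the usual mutual information on strings.

\begin{cor}\label{strings}
For infinitely many $n$ there are strings $x$ and $y$ of length $n$ such that $I(x:y)\geq\frac1{40}\log n-O(1)$, while
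$$\log\sum_z2^{K(z)-K(z\mid x)-K(z\mid y)}\leq4\log\log n+O(1).$$
\end{cor}

\begin{proof}
Fix typical reals $A$ and $B$ with $\Is(A:B)<\infty$, and take their $k$th blocks, so that $n=2^{40k}$. The first inequality is Lemma~\ref{infinite}. The second follows from $K^A(z)\leq^+K(z\mid x_k)+2\log k$ and the same bound for $B$ and $y_k$.
\end{proof}

A gap of order $\log n$ is the largest possible here. The term $z=x$ alone makes the logarithm of the sum at least $K(x)-K(x\mid y)-O(1)$, and by (\ref{soi}) this is at least $I(x:y)-K(K(y))-O(1)$.

\section{Effective Witnesses}

The final pools are uniformly recursive in $\emptyset'$, but finiteness of $\Is$ is not a property that $\emptyset'$ can check. To find $\deltwo$ witnesses we need $\emptyset'$ to know how much the opponent spends in the end. This is why the loss guards the mass spent by every time $t\leq s$, and not only the current reservoir.

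\begin{thm}\label{delta}
There are $\deltwo$ reals $A$ and $B$ with $\Is(A:B)<\infty$ and $I(A:B)=\infty$.
\end{thm}

\begin{proof}
We keep the notation of Section 2. Call a real number $\emptyset'$-\emph{computable} if $\emptyset'$ can approximate it to any given precision. We use the following observation twice. If two numbers are approximable from below relative to $\emptyset'$ and their sum is $\emptyset'$-computable, then both are $\emptyset'$-computable, uniformly.

\begin{lemma}\label{limit}
For each nonempty $\alpha$, the number $W=\sum_zQ_\alpha(z)$ is $\emptyset'$-computable, and the numbers $Q_\alpha(z)$ are $\emptyset'$-computable uniformly in $z$.
\end{lemma}

\begin{proof}
For fixed $t$, the quantity $w_\alpha(t)$ eventually settles to a value $W(t)$, and $W(t)$ increases to $W$. Let $v_s$ be the value of $w_\alpha(s)$ at the end of stage $s$. Let $e_s$ be the total loss of the thinnings after stage $s$, so that $e_s\to0$.

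Each later thinning lowers $w_\alpha(s)$ by at most its loss, so $v_s\leq W(s)+e_s$. On the other hand, for fixed $t$ we have $W(t)\leq v_s$ for all large $s$. Hence the recursive sequence of rationals $v_s$ converges to $W$, and $W$ is $\emptyset'$-computable.

Both $Q_\alpha(z)$ and $W-Q_\alpha(z)=\sum_{z'\neq z}Q_\alpha(z')$ are approximable from below relative to $\emptyset'$, so the observation gives the second claim.
\end{proof}

Let $\lambda=\nu_{\langle0\rangle}\times\nu_{\langle1\rangle}$. No blocks are set to zero in these two measures. Define
$$G(A,B)=S(A,B)+h(A)+h(B),$$
where $h$ counts the heavy blocks of a real. Let $G_t$ be defined in the same way, but using $\m^A_t$ and $\m^B_t$ in the numerators of $S$ and counting only the first $t$ blocks. The functions $G_t$ increase to $G$. Each depends on finitely many bits, and they are uniformly recursive in $\emptyset'$.

We claim that $\int G\,d\lambda$ is finite and $\emptyset'$-computable. The probability that the $k$th block is heavy is recursive in $\emptyset'$ and at most $2^{-k}$, which takes care of $h$. The integral of $S$ is $\sum_zQ_{\langle0\rangle}(z)Q_{\langle1\rangle}(z)/\m(z)$. By Lemma~\ref{limit} its terms are uniformly $\emptyset'$-computable. By (\ref{term}) its tails are at most $c_{\emptystr}$ times those of $\sum_z(Q_{\langle0\rangle}(z)+Q_{\langle1\rangle}(z))$, which $\emptyset'$ can compute by Lemma~\ref{limit} again. This proves the claim.

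By a \emph{box} we mean the set of pairs of reals extending a given pair of strings of equal length. The integrals of $G$ over a box $C$ and over its complement are both approximable from below relative to $\emptyset'$. So $\int_CG\,d\lambda$ is $\emptyset'$-computable, uniformly in $C$.

Fix an integer $b>\int G\,d\lambda$, and call $C$ \emph{good} if $\int_CG\,d\lambda<b\,\lambda(C)$. Being good is r.e.\ in $\emptyset'$. The whole space is good, and when a good box is split into four by adding a bit to each string, at least one of the parts is good. So $\emptyset'$ computes a nested sequence of good boxes converging to a pair $(A,B)$.

Each $G_t$ is constant on some box of this sequence, so $G_t(A,B)<b$. Hence $G(A,B)\leq b$. It follows that $\Is(A:B)<\infty$ and that only finitely many blocks of $A$ and $B$ are heavy. Good boxes have positive measure, so all the blocks lie in the final pools. Thus $A$ and $B$ are typical, and $I(A:B)=\infty$ by Lemma~\ref{infinite}.
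\end{proof}

\section{Agreement}

The reals of Section 2 can describe their blocks but cannot tell when the complexities of those blocks have settled. We now show that ignorance of this kind is necessary, and on both sides.

\begin{definition}
A real $B$ is \emph{transparent} if $K^B(\tau,K(\tau))\leq^+K^B(\tau)$ for all $\tau$.
\end{definition}

Every real that computes $\emptyset'$ is transparent. So is every $K$-trivial real, by (\ref{soi}) and lowness for $K$.

\begin{prop}\label{transparent}
If $B$ is transparent, then $I(A:B)=^+\Is(A:B)$ for all $A$, with a constant that depends only on $B$.
\end{prop}

\begin{proof}
The function $\sigma\mapsto\sum_{\tau,j}\m^B(\tau,j)\,2^{-K(\sigma\mid\tau,j)}$ is approximable from below relative to $B$ and has sum at most $1$. So it is at most a constant times $\m^B$. Keeping only the terms with $j=K(\tau)$, and using transparency and (\ref{soi}), we get
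$$\sum_\tau\m^B(\tau)\,\frac{\m(\sigma,\tau)}{\m(\tau)}\leq^\times\m^B(\sigma).$$
Multiplying by $\m^A(\sigma)/\m(\sigma)$ and summing over $\sigma$ gives $I(A:B)\leq^+\Is(A:B)$. The reverse inequality is part of Proposition~\ref{self}.
\end{proof}

Random reals are transparent for a different reason. If a real describes a string long before most of the mass of that string has appeared, then it lies in a small effectively open set.

\begin{thm}\label{random}
Every Martin-L\"of random real is transparent. Hence $I(A:B)=^+\Is(A:B)$ whenever $A$ or $B$ is Martin-L\"of random, with a constant that depends only on the random real.
\end{thm}

\begin{proof}
Let $M_s(\tau)=\int\m^B_s(\tau)\,dB$, where the integral is with respect to the uniform measure, and let $M=\lim_sM_s$. Then $M\leq^\times\m$ by the Kraft-Chaitin Theorem. Also $\m\leq^\times M$, because $K^B\leq^+K$ with a constant independent of $B$.

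When $M_s(\tau)>0$, let $k_s(\tau)$ be the integer $k$ with $2^{-k}\leq M_s(\tau)<2^{1-k}$. This is nonincreasing in $s$, and its limit $k(\tau)$ satisfies $k(\tau)=^+K(\tau)$.

Whenever mass for $\tau$ appears relative to $B$, we copy it to each pair $(\tau,j)$ for which $j$ lies between the current and the final value of this approximation. That is, we let
$$g^B(\tau,j)=\sum_{s\,:\,k(\tau)\leq j\leq k_s(\tau)}\big(\m^B_s(\tau)-\m^B_{s-1}(\tau)\big),$$
where $s$ ranges over the stages with $M_s(\tau)>0$. At the other stages $\m^B_s(\tau)=0$ for every $B$. The condition $k(\tau)\leq j$ is r.e., so $g^B$ is approximable from below relative to $B$, uniformly in $B$. Moreover $g^B(\tau,k(\tau))=\m^B(\tau)$.

If $j<k(\tau)$ then $g^B(\tau,j)=0$. If $j\geq k(\tau)$, then the integral of $g^B(\tau,j)$ is a telescoping sum over stages at which $M_s(\tau)<2^{1-j}$, so it is at most $2^{1-j}$. Therefore
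$$\int\sum_{\tau,j}g^B(\tau,j)\,dB\leq\sum_\tau4\cdot2^{-k(\tau)}\leq4\sum_\tau M(\tau)\leq4.$$
It follows that the sets $\{B:\sum_{\tau,j}g^B(\tau,j)>2^{n+2}\}$ form a Martin-L\"of test.

If $B$ is Martin-L\"of random, then $g^B$ thus has finite sum, and so $g^B\leq^\times\m^B$. Taking $j=k(\tau)$ gives $K^B(\tau,k(\tau))\leq^+K^B(\tau)$. Since $k(\tau)$ and $K(\tau)$ differ by a bounded amount, $B$ is transparent. The last statement follows from Proposition~\ref{transparent} and the symmetry of both notions up to an additive constant.
\end{proof}

Combining these results with Theorem~\ref{delta}, we see that the second equation of (\ref{soi}) can fail when an oracle is given to the descriptions but not to the complexity being described.

\begin{cor}
There is a $\deltwo$ real $B$ for which $K^B(\tau,K(\tau))-K^B(\tau)$ is unbounded. No such real is Martin-L\"of random, $K$-trivial, or Turing complete.
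\end{cor}

\section{Further Questions}

The witnesses in Theorem~\ref{delta} hide the stages at which their pools settle. An r.e.\ set can always compute the settling times of its own initial segments, so our construction does not seem to adapt to r.e.\ sets.

\begin{question}
Are there r.e.\ sets $A$ and $B$ with $\Is(A:B)<\infty$ and $I(A:B)=\infty$?
\end{question}

Proposition~\ref{transparent} gives a sufficient condition for a real never to take part in a separation. We do not know whether it is necessary.

\begin{question}
Suppose $I(A:B)<\infty$ for every $A$ with $\Is(A:B)<\infty$. Must $B$ be transparent?
\end{question}

Finally, Proposition~\ref{self} shows that in a separating pair at least one of the reals has infinite self-information. It may still be possible for the other one to be very weak.

\begin{question}
Can one member of a separating pair have finite self-information? Can it be low for $K$ up to every $\deltwo$ order, in the sense of \cite{herbert16}?
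\end{question}

\end{document}
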